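\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Non-dense horocycle directions]{The dimension of the set of directions with a non-dense horocycle orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every translation surface, the directions whose horocycle orbit is not dense in the $SL_2(\R)$ orbit closure form a set of Hausdorff dimension at most $1/3$. On almost every surface in any orbit closure, they form a set of dimension zero.
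\end{abstract}
\maketitle

\section{Introduction}

The group $G=SL_2(\R)$ acts on each stratum $\mathcal H_1$ of unit area translation surfaces. Let $r_\theta$ be the rotation by $\theta$ and let $h_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. Write $H=\{h_s:s\in\R\}$ and $H^+=\{h_s:s\ge0\}$. Chaika and Lindsey \cite{CL} proved that $\overline{Hr_\theta M}=\overline{GM}$ for every surface $M$ and Lebesgue almost every $\theta$. We study the exceptional set
$$\Exc(M)=\{\theta\in S^1:\overline{H^+r_\theta M}\neq\overline{GM}\},$$
which contains every angle at which their conclusion fails. Our main results are the following.

\begin{theorem}\label{t:main}
For every translation surface $M$, the set $\Exc(M)$ has Hausdorff dimension at most $1/3$ and packing dimension at most $1/2$.
\end{theorem}

\begin{theorem}\label{t:ae}
Let $\cM$ be any affine invariant submanifold, with affine measure $\mu$. For $\mu$-almost every $M$, the set $\Exc(M)$ has Hausdorff and packing dimension zero.
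\end{theorem}

\begin{theorem}\label{t:contains}
For every translation surface $M$ and every $\theta$ outside a set of packing dimension zero, $\overline{H^+r_\theta M}$ contains an affine invariant submanifold.
\end{theorem}

The set $\Exc(M)$ is always infinite, since it contains each angle that makes a saddle connection horizontal. The best one could hope for is that it is always countable. We prove neither this nor that it always has dimension zero, and we do not claim that $1/3$ is sharp.

Chaika, Smillie and Weiss \cite{CSW} showed that a horocycle orbit can fail to be dense even when there is no horizontal saddle connection. Their examples have non-uniquely ergodic horizontal foliations. In such directions the Teichm\"uller geodesic diverges \cite{M2}, and these directions can have Hausdorff dimension $1/2$ \cite{Ch}. So Theorem \ref{t:main} cannot follow from a density criterion that requires the geodesic to return to a compact set. The theorem shows that whenever the non-uniquely ergodic directions have dimension $1/2$, so do those among them with a dense horocycle orbit.

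We know of no earlier bound on the dimension of $\Exc(M)$ that holds for all $M$. Arana-Herrera \cite{AH} used the spectral gap to bound the dimension of a proper horocycle orbit closure. Exceptional directions for the geodesic flow were studied in \cite{AAEKMU}. Forni \cite{F2} showed that geodesic pushes of horocycle arcs equidistribute along a set of times of density one, and conjectured that no times need be removed. Solan \cite{S} has announced a proof of that conjecture, which we do not use.

Our starting point is the shearing of horocycles familiar from Ratner's work \cite{R}: horocycles in two nearby directions drift apart along the geodesic flow. If many nearby directions avoid one open set, then a single horocycle arc avoids it at a positive proportion of geodesic times. By the work of Eskin, Mirzakhani and Mohammadi \cite{EMM}, that arc must lie near the cusp or near a smaller orbit closure. We then count how often this happens.

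\section{Background}

\subsection{Notation}

Logarithms are to base $2$, and $|A|$ is the Lebesgue measure of $A\subset\R$. Put
$$g_t=\begin{pmatrix}2^{t/2}&0\\0&2^{-t/2}\end{pmatrix},\qquad n_\xi=\begin{pmatrix}1&0\\-\xi&1\end{pmatrix},\qquad |g|=2\log\|g\|.$$
Then $g_th_sg_{-t}=h_{2^ts}$, $|g_t|=|t|$, and $|h_s|\le2$ for $|s|\le1$. Let $\sys(z)$ be the length of a shortest saddle connection of $z$. The \emph{depth} of $z$ is
$$D(z)=\max(0,-2\log\sys(z)).$$
Its sublevel sets in $\mathcal H_1$ are compact, and $|D(gz)-D(z)|\le|g|$.

A \emph{dyadic interval of level $t$} is an interval $I=[k2^{-t},(k+1)2^{-t})\subset[0,1)$, where $k$ and $t$ are nonnegative integers. For a surface $z$ we set $z_I=g_th_{k2^{-t}}z$. If $s\in I$, then $g_th_sz=h_\sigma z_I$ with $\sigma\in[0,1)$.

The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Norms on cohomology}

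A surface $z$ is a translation structure on a pair $(S,\Sigma)$, with period class $[z]\in H^1(S,\Sigma;\C)$. We regard $gz$ as a structure on the same pair. Then $[gz]=g[z]$, where $g$ acts on the coefficients $\C=\R^2$. Let $p:H^1(S,\Sigma;\C)\to H^1(S;\C)$ be the natural map.

The norm of Avila, Gou\"ezel and Yoccoz is
$$\|v\|_z=\sup_\gamma\frac{|v(\gamma)|}{|[z](\gamma)|},$$
the supremum being over the saddle connections of $z$. It satisfies $\|gv\|_{gz}\le2^{|g|}\|v\|_z$. The associated Finsler metric on the marked stratum is complete \cite{AGY}. Along a path of length $l$, the norm of a fixed class changes by a factor of at most $e^l$ \cite[\S5]{AG}.

Consider the path from $z$ with periods $[z]+\lambda v$. Its length $l(\lambda)$ satisfies $l'\le\|v\|_ze^l$, so $e^{-l(\lambda)}\ge1-\lambda\|v\|_z$. If $\|v\|_z<1$, the path therefore exists up to $\lambda=1$. We call its endpoint $z+v$; this surface need not have area one.

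On $H^1(S;\C)$ put $(\alpha,\beta)=\frac i2\int\alpha\wedge\bar\beta$. The Hodge norm at $z$ is given by
$$(\|\alpha\|^{\rm H}_z)^2=(\alpha^{1,0},\alpha^{1,0})-(\alpha^{0,1},\alpha^{0,1}).$$
It is invariant under conjugation, and $|(\alpha,\beta)|\le\|\alpha\|^{\rm H}_z\|\beta\|^{\rm H}_z$.

\subsection{Key known results}

\subsubsection{Affine invariant submanifolds}

Every $G$-orbit closure is an affine invariant submanifold \cite[Theorem 2.1]{EMM}. It is the support of an ergodic $G$-invariant probability measure, its affine measure. This measure is $H$-ergodic by the Mautner phenomenon. In period coordinates, the cone over the submanifold is locally a finite union of subspaces $L_\C=L\otimes\C$ with $L\subset H^1(S,\Sigma;\R)$. Each $p(L)$ is symplectic \cite{AEM}.

\begin{theorem}[{\cite{EMi}, \cite[Theorems 2.3 and 2.11]{EMM}}]\label{t:emm}\leavevmode
\begin{enumerate}
\item[(a)] A probability measure on $\mathcal H_1$ invariant under all $g_t$ and $h_s$ is an average of affine measures.
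\item[(b)] The set of affine measures on $\mathcal H_1$ is weak-$*$ compact.
\item[(c)] Let $\cM$ have affine measure $\mu$, and let $f\in C_c(\cM)$ and $\delta>0$. There is a finite union $\cN$ of proper affine invariant submanifolds of $\cM$ with the following property. For every compact $K\subset\cM\setminus\cN$, all sufficiently large $T$ and all $y\in K$,
$$\left|\frac1T\int_0^T\!\!\int_0^1f(g_\tau h_ry)\,dr\,d\tau-\int f\,d\mu\right|<\delta.$$
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Main Theorem]{AG}}]\label{t:ag}
Let $\mu$ be an affine measure and $\delta>0$. The spectrum in $[0,1/4-\delta]$ of the foliated Laplacian, acting on rotation invariant functions in $L^2(\mu)$, consists of finitely many eigenvalues of finite multiplicity.
\end{theorem}

\subsubsection{Nondivergence}

Minsky and Weiss \cite[Theorem 6.3]{MW} give constants $C,\alpha,\rho_0>0$ with the following property. Suppose that $\rho\le\rho_0$ and that every saddle connection has length at least $\rho$ somewhere on a given horocycle segment. Then $\sys<\delta$ on a proportion at most $C(\delta/\rho)^\alpha$ of the segment. On $\{g_th_sz:0\le s\le1\}$ every saddle connection attains length at least $2^{t/2}\sys(z)/3$. Hence, for $t\ge0$ and $b>0$,
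\begin{equation}\label{e:mw}
\big|\{s\in[0,1]:D(g_th_sz)\ge\max(D(z)-t,0)+b\}\big|\le C2^{-\alpha b/2}.
\end{equation}
In particular we can fix a compact set $K_0=\{D\le D_0\}$ such that
\begin{equation}\label{e:K0}
\big|\{s\in[0,1]:g_th_sz\in K_0\}\big|\ge\tfrac12\qquad\text{whenever }t\ge D(z).
\end{equation}

For $0<\epsilon<1/4$ put $V=2^{(1+\epsilon)D/2}$. Then for all $z$ and all $t\ge0$,
\begin{equation}\label{e:V}
\int_0^1V(g_th_sz)\,ds\le C_\epsilon2^{-(1/2-\epsilon)t}V(z)+C_\epsilon.
\end{equation}
This estimate is due to Eskin--Masur \cite{EMa} and Athreya \cite{Ath}. It is proved in this form, for a function comparable to $V$, in \cite[\S6]{AG}.

Finally, a fixed surface has $O(l^2)$ saddle connections of length at most $l$ \cite{M1}. This has the following standard consequence.

\begin{lemma}\label{l:depth}
For each surface $x$ there is $C$ such that, for all $t,R\ge0$,
$$\big|\{\xi\in[0,1]:D(g_th_\xi x)\ge R\}\big|\le C2^{-R}.$$
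\end{lemma}

\begin{proof}
We may assume that $R>0$ and $2^{-R/2}\le\sys(x)/4$. If $\xi$ is in the set, then some saddle connection $\gamma$ of $x$ has holonomy $(X,Y)$ with $|X+\xi Y|\le2^{-(t+R)/2}$ and $|Y|\le2^{(t-R)/2}$. The first inequality gives $|\gamma|\le3|Y|$. So $|\gamma|\le3\cdot2^{(t-R)/2}$, and $\gamma$ accounts for a set of $\xi$ of measure at most $6\cdot2^{-(t+R)/2}/|\gamma|$. Now use $\sum_{|\gamma|\le l}|\gamma|^{-1}\le Cl$.
\end{proof}

\section{Horocycle orbits}

This section proves Theorems \ref{t:main}--\ref{t:contains}, in the following steps.

\begin{itemize}
\item[Step 0] Reduce to the set $E$ of directions whose orbits avoid a fixed open set. Define crowded intervals, in which $E$ is large.
\item[Step 1] Show that a crowded interval yields a long horocycle arc lying near the cusp or near a finite union $\cN$ of smaller orbit closures.
\item[Step 2] Deduce Theorems \ref{t:ae} and \ref{t:contains}.
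\item[Step 3] Show that geodesics can approach $\cN$ only through a few short intervals of directions.
\item[Step 4] Show that a displacement in absolute cohomology grows at least like $2^{t/2}$ in most directions.
\item[Step 5] Bound the time that an expanding arc needs to escape from the cusp and from $\cN$.
\item[Step 6] Compare Steps 1 and 5, and count intervals to prove Theorem \ref{t:main}.
\end{itemize}

\subsection{Step 0}

Fix an affine invariant submanifold $\cM$ with affine measure $\mu$. For $0\le\theta<\pi/4$,
$$r_{-\theta}=g_{-2\log\cos\theta}\,h_{\sin\theta\cos\theta}\,n_{\tan\theta}.$$
So $H^+r_{-\theta}M$ is a geodesic translate of $H^+n_{\tan\theta}M$ with a bounded arc removed. A given affine invariant submanifold therefore lies in both closures or in neither. Since we may replace $M$ by $r_{k\pi/4}M$, it suffices to treat the orbits $H^+n_\xi M$ with $\xi\in[0,1)$.

Let $\mathcal U$ be a countable base of relatively compact open subsets of $\cM$, closed under finite unions. Fix nonempty $U',U\in\mathcal U$ with $\overline{U'}\subset U$. For $M\in\cM$ put
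$$E=\{\xi\in[0,1):H^+n_\xi M\cap U=\emptyset\},\qquad x=r_{\pi/2}M.$$
If $H^+n_\xi M$ is not dense in $\cM$, then $\xi\in E$ for one of the countably many pairs $(U',U)$. Hausdorff and packing dimension are countably stable, and both are bounded by upper box dimension. So for Theorems \ref{t:main} and \ref{t:ae} it is enough to estimate $E$. We will use the identity
\begin{equation}\label{e:flip}
r_{\pi/2}\,g_{-t}n_\xi M=g_th_\xi x.
\end{equation}

Fix $0<\epsilon<1/20$, and let $N$ be a large integer to be chosen later. Let $\cE_t$ be the set of dyadic intervals of level $t$ that meet $E$.

\begin{definition}
An interval $I\in\cE_t$ is \textbf{crowded} if it contains at least $2^{\epsilon N}$ members of $\cE_{t+N}$.
\end{definition}

\begin{lemma}\label{l:tree}
The points of $E$ that lie in only finitely many crowded intervals form a set of Hausdorff dimension at most $\epsilon$. If the number of crowded intervals of level $t$ is $O(2^{3\epsilon t})$, then $E$ has upper box dimension at most $3\epsilon$.
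\end{lemma}

\begin{proof}
The points of $E$ lying in no crowded interval of level at least $t$ are covered, for each $k$, by $2^{t+\epsilon kN}$ intervals of level $t+kN$. This gives the first claim. The second follows from $\#\cE_{t+N}\le2^{\epsilon N}\#\cE_t+C2^{3\epsilon t}$.
\end{proof}

\subsection{Step 1}

\begin{proposition}\label{p:crowded}
There is a finite union $\cN$ of proper affine invariant submanifolds of $\cM$, depending only on $U'$, $U$ and $\epsilon$, with the following property. Let $K\subset\cM\setminus\cN$ be compact, let $N$ be large in terms of $K$, and let $t$ be large in terms of $N$. Then for every $M\in\cM$, each crowded interval $I$ of level $t$ contains a point $\xi\in2^{-t-N}\Z$ such that $z=h_1g_{-t-N}n_\xi M$ satisfies
$$g_{t-N-7}h_\sigma z\notin K\qquad\text{for all }\sigma\in[0,3].$$
If $U'$ meets every affine invariant submanifold of $\cM$, one can take $\cN=\emptyset$.
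\end{proposition}

By \eqref{e:flip}, the surface $z$ in the proposition satisfies
\begin{equation}\label{e:near}
z=gx_I\quad\text{for some }g\text{ with }|g|\le N+4.
\end{equation}
The proof needs a definition and two lemmas.

\begin{definition}
A surface $y\in\cM$ is \textbf{$(\beta,T)$-avoiding} if the set of $\tau\in[0,T]$ for which $\{g_\tau h_ry:0\le r\le1\}$ misses $U'$ has measure at least $\beta T$.
\end{definition}

The first lemma is a weak but uniform version of Forni's density one theorem \cite{F2}. Like the argument in \cite{CL}, it combines Theorem \ref{t:emm} with the ergodicity of $H$.

\begin{lemma}\label{l:avoid}
For each $\beta>0$ there is a finite union $\cN$ of proper affine invariant submanifolds of $\cM$ with the following property. If $K\subset\cM\setminus\cN$ is compact and $T$ is large enough, then no point of $K$ is $(\beta,T)$-avoiding. If $U'$ meets every affine invariant submanifold of $\cM$, one can take $\cN=\emptyset$.
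\end{lemma}

\begin{proof}
Let $W_l=\bigcup_{0\le r\le l}h_{-r}U'$, which is open. Let $\nu_{y,T}$ be the distribution of $g_\tau h_ry$, with $(\tau,r)$ uniform in $[0,T]\times[0,1]$. If the arc at time $\tau$ misses $U'$, then $g_\tau h_ry\notin W_l$ for $0\le r\le1-l2^{-\tau}$. So a $(\beta,T)$-avoiding $y$ satisfies
\begin{equation}\label{e:W}
\nu_{y,T}(W_l)\le1-\beta+2l/T.
\end{equation}
By ergodicity, $\mu(W_l)\to1$. Choose $l$ and $f\in C_c(\cM)$ with $0\le f\le1_{W_l}$ and $\int f\,d\mu>1-\beta/4$. Theorem \ref{t:emm}(c), with $\delta=\beta/4$, gives the first claim.

For the second, suppose that $y_n\in K$ is $(\beta,T_n)$-avoiding and $T_n\to\infty$. The measures $\nu_{y_n,T_n}$ are tight by \eqref{e:mw}. Any limit $\nu$ is invariant under $g_t$ and $h_s$, so it is an average of affine measures. Each of these is $H$-ergodic and gives $U'$ positive mass. Hence $\nu(W_l)\to1$. But \eqref{e:W} gives $\nu(W_l)\le1-\beta$ for all $l$.
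\end{proof}

\begin{lemma}\label{l:scales}
There is $\beta_0>0$, depending only on $\epsilon$, with the following property. If $\Lambda\subset\Z$ has diameter less than $2^N$ and $\#\Lambda\ge2^{\epsilon N}$, then for some $k\in\Lambda$ the set $\Lambda-k$ meets at least $\beta_0N$ of the blocks $[2^j,2^{j+1})$, $0\le j<N$.
\end{lemma}

\begin{proof}
Let $F(N,r)$ be the largest size of a set $\Lambda$ of diameter less than $2^N$ such that $\Lambda-k$ meets at most $r$ blocks for every $k\in\Lambda$. Then $F(0,r)=F(N,0)=1$.

Split $\Lambda$ into the points at distance less than $2^{N-1}$ from $\max\Lambda$ and the rest. Both parts have diameter less than $2^{N-1}$. For $k$ in the second part, $\max\Lambda-k$ lies in the block $j=N-1$. So $F(N,r)\le F(N-1,r)+F(N-1,r-1)$, and therefore $F(N,r)\le\sum_{i\le r}\binom Ni$. If $\beta_0$ is small, this is less than $2^{\epsilon N}$ whenever $r\le\beta_0N$.
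\end{proof}

\begin{proof}[Proof of Proposition \ref{p:crowded}]
For $s,\delta\ge0$, matrix multiplication gives
\begin{equation}\label{e:shear}
h_{s/A}\,n_\delta=n_{\delta A}\,g_{-2\log A}\,h_s,\qquad A=1+s\delta.
\end{equation}
Choose $c_0\in(0,1)$ such that $n_ag_bU'\subset U$ whenever $|a|,|b|\le2c_0$. Let $\cN$ be given by Lemma \ref{l:avoid} for $\beta=c_0\beta_0/15$. Take $N\ge7$ so large that, with $T=2N+7$, no point of $K$ is $(\beta,T)$-avoiding.

Let $I$ be crowded of level $t$. Apply Lemma \ref{l:scales} to the indices of the members of $\cE_{t+N}$ inside $I$. We obtain $\xi\in I\cap2^{-t-N}\Z$ and at least $\beta_0N$ integers $j\in[0,N)$, each with a number $\delta_j$ such that
$$\xi+\delta_j\in E,\qquad 2^j\le2^{t+N}\delta_j<2^{j+1}.$$
Fix $\sigma\in[0,3]$ and put $s=2^{t+N}(1+\sigma)$, so that
$$y:=g_{t-N-7}h_\sigma z=g_{-T}h_sn_\xi M.$$
It suffices to show that $y$ is $(\beta,T)$-avoiding.

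The number $A_j=1+s\delta_j$ lies in $[2^j,9\cdot2^j]$, so $2j\le2\log A_j\le2j+7$. Let $\tau$ satisfy
\begin{equation}\label{e:tau}
0\le T-\tau-2\log A_j\le c_0.
\end{equation}
For $r\in[0,1]$ put $s'=s+2^Tr$ and $A=1+s'\delta_j$. By \eqref{e:shear},
$$n_{\delta_jA}\,g_{T-\tau-2\log A}\,(g_\tau h_ry)=h_{s'/A}\,n_{\xi+\delta_j}M\notin U.$$
Here $\delta_j<2^{-t}$ and $|A-A_j|\le2^{T-t}$. So if $t$ is large in terms of $N$, both $\delta_jA$ and $|T-\tau-2\log A|$ are at most $2c_0$. Hence $g_\tau h_ry\notin U'$.

For each $j$, the times \eqref{e:tau} form an interval of length $c_0$ inside $[0,T]$. On this interval $T-\tau\in[2j,2j+8]$, so no time lies in more than five of the intervals. Their union has measure at least $c_0\beta_0N/5\ge\beta T$.
\end{proof}

\subsection{Step 2: dimension zero}

\begin{proof}[Proof of Theorem \ref{t:ae}]
Let $\cN$ be as in Proposition \ref{p:crowded}. Let $\mathcal S\subset L^2(\mu)$ be the spectral subspace of the Laplacian for $[0,1/4-\epsilon^2]$. It contains the constants, and it is finite dimensional by Theorem \ref{t:ag}. Since $\mu(\cN)=0$, there is a rotation invariant compact set $K\subset\cM\setminus\cN$ such that restriction to $K$ is injective on $\mathcal S$. By duality, some rotation invariant $f\in L^2(\mu)$ vanishes off $K$ and has orthogonal projection $1$ onto $\mathcal S$.

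The function $f_0=f-1$ has spectrum in $[1/4-\epsilon^2,\infty)$. All the corresponding spherical functions are bounded in modulus by the one with eigenvalue $1/4-\epsilon^2$. Thus $|\langle f_0\circ g,f_0\rangle|\le C\|g\|^{-1+2\epsilon}$.

Let $B_t$ be the set of $z\in\cM$ such that $g_th_\sigma z\notin K$ for all $\sigma\in[0,1]$. On $B_t$ we have $\int_0^1f_0(g_th_\sigma z)\,d\sigma=-1$. Taking $L^2$ norms gives
$$\mu(B_t)\le\int_0^1\!\!\int_0^1\big|\langle f_0\circ h_{2^t(\sigma-\sigma')},f_0\rangle\big|\,d\sigma\,d\sigma'\le C2^{-(1-2\epsilon)t}.$$

Choose $N$ as in Proposition \ref{p:crowded}. For $t\ge N+7$, let $b_t(M)$ be the number of $\xi\in[0,1)\cap2^{-t-N}\Z$ with $h_1g_{-t-N}n_\xi M\in B_{t-N-7}$. By the invariance of $\mu$, we have $\int b_t\,d\mu\le C2^{2\epsilon t}$. So $\sum_t2^{-3\epsilon t}b_t(M)$ is finite for almost every $M$.

For large $t$ there are at most $b_t(M)$ crowded intervals of level $t$. By Lemma \ref{l:tree}, $E$ has upper box dimension at most $3\epsilon$ for almost every $M$. Let $\epsilon\to0$ along a sequence.
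\end{proof}

\begin{proof}[Proof of Theorem \ref{t:contains}]
Let $\cM=\overline{GM}$, and suppose that $X=\overline{H^+n_\xi M}$ contains no affine invariant submanifold. Exhaust $\cM\setminus X$ by an increasing sequence of members of $\mathcal U$ whose closures miss $X$. One of them meets every affine invariant submanifold of $\cM$, since otherwise Theorem \ref{t:emm}(b) would give an affine measure supported in $X$. Hence $\xi\in E$ for a pair $(U',U)$ to which Proposition \ref{p:crowded} applies with $\cN=\emptyset$.

For such a pair take $K=K_0\cap\cM$. By \eqref{e:K0} and \eqref{e:near}, every crowded interval $I$ of large level $t$ has $D(x_I)\ge t-2N-11$. By Lemma \ref{l:depth}, the number of these intervals is bounded independently of $t$. Apply Lemma \ref{l:tree} and let $\epsilon\to0$.
\end{proof}

\subsection{Step 3}

In Steps 3--5, $\cN$ is any finite union of affine invariant submanifolds. As in \cite{EMM}, we measure the distance to $\cN$ one linear piece at a time. The function constructed there has unspecified exponents, whereas we need explicit ones.

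For a real subspace $L$, let $\|v\|_{z,L}$ be the distance from $v$ to $L_\C$ in the norm $\|\cdot\|_z$. Put $d_L(z)=-\log\|[z]\|_{z,L}$. Then $|d_L(gz)-d_L(z)|\le|g|$ whenever these numbers are finite. Consider the sets
$$P_z=\{v:\|v\|_z<1,\ z+v\in\R_{>0}\cN\},\qquad S_L=\{v:\|v\|_z<1,\ [z]+v\in L_\C\}.$$
The set $P_z$ is closed in the unit ball, and is locally a finite union of slices $S_L$. It follows that the interior of $P_z\cap S_L$ in $S_L$ is also closed in $S_L$. Since $S_L$ is convex, this interior is empty or all of $S_L$. So $P_z$ is a locally finite union of whole slices.

\begin{definition}
A subspace $L$ is a \textbf{sheet} at $z$ if $S_L$ is nonempty and maximal among the slices contained in $P_z$. Equivalently, $L_\C$ is a maximal local linear piece of $\R_{>0}\cN$ at $z+v$ for some $v\in S_L$. A sheet is \textbf{active} at $z$ if $d_L(z)\ge D(z)+3$.
\end{definition}

We have $g(z+v)=gz+gv$. So if $L$ is a sheet at $z$ and $d_L(z)>|g|$, then $L$ is a sheet at $gz$. Let $d(z)$ be the maximum of $d_L(z)$ over the sheets at $z$, or $0$ if there are none. Put
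$$\phi(z)=\max(D(z),d(z)).$$
Off $\cN$, the function $\phi$ is finite and $|\phi(gz)-\phi(z)|\le|g|$. Its sublevel sets are relatively compact in $\mathcal H_1\setminus\cN$.

Choose a compact set of marked surfaces that projects onto $K_0$. As $z$ ranges over this set and $\|v\|_z\le1/2$, the points $z+v$ stay in a compact set. Therefore:
\begin{itemize}
\item[($*$)] with these markings, only finitely many subspaces $L$, say at most $m\ge1$, occur as sheets with $d_L(z)\ge1$ at points $z\in K_0$.
\end{itemize}

\begin{lemma}\label{l:few}
At every $z\in\mathcal H_1$ there are at most $m$ active sheets.
\end{lemma}

\begin{proof}
By \eqref{e:K0} there is $g$ with $gz\in K_0$ and $|g|\le D(z)+2$. Every active sheet at $z$ is a sheet at $gz$ with $d_L(gz)\ge1$.
\end{proof}

For any seminorm and any $s,s'\in[0,1]$, the triangle inequality gives
\begin{equation}\label{e:line}
|s-s'|\,(\|X\|+\|Y\|)\le5\max(\|X+sY\|,\|X+s'Y\|).
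\end{equation}

\begin{lemma}\label{l:predict}
Suppose that $d_L(z)$ is finite. The set of $s\in[0,1]$ such that $d_L(g_th_sz)\ge R$ for some $t\ge0$ has diameter at most $10\cdot2^{d_L(z)-R}$.
\end{lemma}

\begin{proof}
Write $[z]=X+iY$. The real part of $[g_th_sz]$ is $2^{t/2}(X+sY)$, and taking real parts does not increase our seminorms. The matrix $g_th_s$ lengthens saddle connections by a factor of at most $2\cdot2^{t/2}$. So every $s$ in the set has $\|X+sY\|_{z,L}\le2\cdot2^{-R}$. Now apply \eqref{e:line}.
\end{proof}

Given $z\notin\cN$, define the weight of a dyadic interval $I$ of positive level by $w(I)=D(z_I)$. Put $w([0,1))=\phi(z)$.

\begin{proposition}\label{p:cover}
There is $C$, depending only on $\cN$, such that the following holds for all $z\notin\cN$ and $R>0$. To each dyadic interval $I$, of level $a$, one can assign a union $J_R(I)$ of at most $C$ intervals of length $2^{w(I)-a-R}$, with this property. If $t\ge0$ is an integer, $s\in[0,1)$ and $\phi(g_th_sz)\ge R$, then $s\in I\cap J_R(I)$ for some $I$ of level $a\le t$ with
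$$a-w(I)\le t-R+9.$$
\end{proposition}

\begin{proof}
If $w(I)\ge R-5$, let $J_R(I)$ cover $I$. Otherwise consider the active sheets $L$ at $z_I$ with $d_L(z_I)\le w(I)+7$. Let $J_R(I)$ cover those $s\in I$ for which $d_L(g_th_sz)\ge R$ for one of these sheets and some $t\ge a$. Lemmas \ref{l:few} and \ref{l:predict}, applied at $z_I$, show that this is possible with a bounded number of intervals.

Suppose that $\phi(g_th_sz)\ge R$. Let $I_a$ be the interval of level $a$ containing $s$, and write $z_a=z_{I_a}$. If $w(I_t)\ge R-5$, take $I=I_t$.

Otherwise $D(z_t)<R-5$, so there is a sheet $L$ at $g_th_sz$ with $d_L(g_th_sz)\ge R$. It is an active sheet at $z_t$. Let $a$ be the least index for which $L$ is an active sheet at $z_a$. We claim that
$$d_L(z_a)\le w(I_a)+7.$$
This is clear if $a=0$. If $a>0$, then $z_a=gz_{a-1}$ with $g\in\{g_1,g_1h_{1/2}\}$, so $|g|\le2$. Thus $L$ is a sheet at $z_{a-1}$, and it is not active there. So $d_L(z_{a-1})<D(z_{a-1})+3$, and the claim follows.

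Hence $s\in J_R(I_a)$. Moreover $R\le d_L(z_a)+t-a+2\le w(I_a)+t-a+9$.
\end{proof}

\begin{corollary}\label{c:tail}
For each $x\notin\cN$ there is $C$ such that, for all integers $t\ge0$ and all $R$,
$$\big|\{\xi\in[0,1):\phi(g_th_\xi x)\ge R\}\big|\le C(t+1)^22^{-R}.$$
\end{corollary}

\begin{proof}
Lemma \ref{l:depth} and the bound $D(g_ah_\xi x)\le a+C$ give $\int_0^12^{D(g_ah_\xi x)}\,d\xi\le C(a+1)$. So the sum of $2^{w(I)-a}$ over the intervals of level $a$ is at most $C(a+1)$. Now add the lengths of the intervals in Proposition \ref{p:cover}.
\end{proof}

\subsection{Step 4}

The next lemma bounds the Hodge norm from below by a bounded holomorphic function on the Teichm\"uller disk. The computation showing that this function is not identically zero is the one behind Forni's gap between the first two Lyapunov exponents \cite{F1}.

\begin{lemma}\label{l:hodge}
For each $\kappa>0$ there is $c>0$ with the following property. Let $z\in K_0$ and $\omega=p[z]$, and let $u\in H^1(S;\C)$ satisfy $|(u,\omega)|\le\frac12\|u\|^{\rm H}_z$. Then for every $t\ge2$,
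$$\|g_th_su\|^{\rm H}_{g_th_sz}\ge c\,2^{t/2}\|u\|^{\rm H}_z$$
for all $s\in[0,1]$ outside a set of measure at most $\kappa$.
\end{lemma}

\begin{proof}
Normalize so that $\|u\|^{\rm H}_z=1$. For $|\lambda|<1$, let $X_\lambda$ be the complex structure on $S$ in which $\omega+\lambda\bar\omega$ is holomorphic, and let $\|\cdot\|_\lambda$ be its Hodge norm. Identify the upper half plane with the disk by $\lambda=(1+i\zeta)/(1-i\zeta)$. For $\zeta=s+i2^{-t}$ we have
$$g_th_su=2^{t/2}(\re u+\zeta\im u)=2^{t/2}\,\frac{1-i\zeta}2\,(u+\lambda\bar u),$$
and likewise for $\omega$. So $g_th_sz$ has complex structure $X_\lambda$, and
\begin{equation}\label{e:disk}
\|g_th_su\|^{\rm H}_{g_th_sz}\ge\tfrac12\,2^{t/2}\|u+\lambda\bar u\|_\lambda.
\end{equation}

The space $H^{1,0}(X_\lambda)$ depends holomorphically on $\lambda$, and $(\cdot,\cdot)$ is positive definite on it. It is therefore the graph of a contraction $Z(\lambda):H^{1,0}(X_0)\to H^{0,1}(X_0)$, holomorphic in $\lambda$. For a unit vector $\eta\in H^{1,0}(X_0)$ put $\eta_\lambda=\eta+Z(\lambda)\eta$ and
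$$F(\lambda)=\frac i2\int\eta_\lambda\wedge(u+\lambda\bar u).$$
Then $F$ is holomorphic. Since $\|\eta_\lambda\|_0^2\le2$ and $\|\eta_\lambda\|_\lambda^2=(\eta_\lambda,\eta_\lambda)\le1$, we have
\begin{equation}\label{e:F}
|F(\lambda)|\le3,\qquad|F(\lambda)|\le\|u+\lambda\bar u\|_\lambda.
\end{equation}

We claim that $F\not\equiv0$ for some $\eta$. If $u^{0,1}\neq0$, we can arrange that $F(0)\ne0$. Otherwise $u=f\omega$ for a meromorphic function $f$ on $X_0$, and we take $\eta=u$. The Ahlfors--Rauch variational formula gives
$$\frac d{d\lambda}\Big|_{\lambda=0}\ \frac i2\int\eta_\lambda\wedge u=-\int f^2\,dA,\qquad dA=\frac i2\,\omega\wedge\bar\omega.$$
Thus $F'(0)=\int(|f|^2-f^2)\,dA$, which has real part $2\int(\im f)^2dA$. This vanishes only if $f$ is a real constant. In that case $|(u,\omega)|=1$, which is excluded. This proves the claim.

The pairs $(z,u)$ under consideration form a compact set. So there is a uniform $c_1>0$ such that $|F(\lambda_0)|\ge c_1$ for some $\eta$ and some $|\lambda_0|\le1/2$. The corresponding point $\zeta_0$ lies in a fixed compact subset of $\{\im\zeta\ge1/3\}$.

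The function $\log(3/|F|)$ is nonnegative and superharmonic. Its Poisson integral over the line $\im\zeta=2^{-t}$, evaluated at $\zeta_0$, is therefore at most $\log(3/c_1)$. Since $2^{-t}\le1/4$, the Poisson kernel is uniformly bounded below on $0\le s\le1$. Hence
$$\int_0^1\log\frac3{|F(\lambda(s+i2^{-t}))|}\,ds\le C.$$
By Markov's inequality, $|F|\ge2^{-C/\kappa}$ outside a set of $s$ of measure at most $\kappa$. Now use \eqref{e:disk} and \eqref{e:F}.
\end{proof}

\subsection{Step 5}

\begin{proposition}\label{p:escape}
There is $C$, depending on $\cN$ and $\epsilon$, such that if $z\notin\cN$ and
$$t\ge D(z)+(2+\epsilon)\phi(z)+C,$$
then $\phi(g_th_\sigma z)\le C$ for some $\sigma\in[0,3]$.
\end{proposition}

We first leave the cusp without getting much closer to $\cN$. We then move away from $\cN$ by steps that begin and end in $K_0$.

\begin{lemma}\label{l:exit}
Let $z\notin\cN$ and $t=\lceil D(z)\rceil$. There is $s\in[0,1)$ with $g_th_sz\in K_0$ and $\phi(g_th_sz)\le\phi(z)+C\log(t+2)$, where $C$ depends only on $\cN$.
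\end{lemma}

\begin{proof}
Let $b$ be a large constant multiple of $\log(t+2)$. By \eqref{e:mw}, outside a set of $s$ of measure at most $1/8$ we have $D(g_ah_sz)\le D(z)+b$ for all integers $0\le a\le t$. For such $s$, each dyadic interval of level at most $t$ containing $s$ has weight at most $\phi(z)+b+2$.

The union of the sets $J_R(I)$, over all $I$ with these bounds on level and weight, has measure at most $C(t+1)2^{\phi(z)+b-R}$. This is at most $1/8$ for $R=\phi(z)+C'\log(t+2)$, if $C'$ is large. By Proposition \ref{p:cover}, $\phi(g_th_sz)<R$ outside a set of measure at most $1/4$. Now use \eqref{e:K0}.
\end{proof}

Let $\tau\ge\max(D_0,2)$ be large. Until $\tau$ is fixed in the proof of Proposition \ref{p:escape}, the constants do not depend on it.

For a sheet $L$, the space $H^1(S;\R)$ is the direct sum of $p(L)$ and its symplectic complement $p(L)^\perp$. Let $u_L(z)$ be the component of $p[z]$ in $p(L)^\perp\otimes\C$. Then $u_L(gz)=gu_L(z)$. Put
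$$\rho_L(z)=\max\big(\|u_L(z)\|^{\rm H}_z,\ 2^{-\tau-d_L(z)}\big).$$
For $k\in\ker p\cong\C^\Sigma/\C$, let $|k|_L$ be the standard Euclidean distance from $k$ to $L_\C\cap\ker p$. By ($*$), the following estimates hold uniformly over $z\in K_0$ and sheets $L$ at $z$ with $d_L(z)\ge1$:
\begin{equation}\label{e:compare}
2^{-\tau-d_L(z)}\le\rho_L(z)\le C2^{-d_L(z)},\qquad c|k|_L\le\|k\|_{z,L}\le C|k|_L.
\end{equation}

\begin{lemma}\label{l:step}
There is $c>0$ such that the following holds for all large $\tau$ and all $z\in K_0\setminus\cN$. For some $s\in[0,1]$, the surface $z'=g_\tau h_sz$ lies in $K_0$ and
$$\rho_L(z')\ge c\,2^{\tau/2}\rho_L(z)$$
for every sheet $L$ at $z$ with $d_L(z)\ge\tau+3$.
\end{lemma}

\begin{proof}
There are at most $m$ such sheets. Put $\kappa=1/(4m)$. By \eqref{e:K0}, it is enough to prove the inequality for one sheet $L$, for all $s$ with $z'\in K_0$ outside a set of measure at most $\kappa$. Note that $L$ is a sheet at $z'$ with $d_L(z')\ge1$. Write $u=u_L(z)$ and $\omega=p[z]$.

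Suppose first that $\rho_L(z)=\|u\|^{\rm H}_z$. Since $\omega-u\in p(L_\C)$, we have $(u,\omega)=(u,u)$. Also $\|u\|^{\rm H}_z\le1/2$ for large $\tau$, by \eqref{e:compare}. So Lemma \ref{l:hodge} applies to $u$ and gives the inequality.

Suppose instead that $\|u\|^{\rm H}_z<2^{-\tau-d_L(z)}$. Choose $\tilde u$ with $p(\tilde u)=u$ and $\|\tilde u\|_z\le C2^{-\tau-d_L(z)}$. Then $[z]\in\tilde u+k+L_\C$ for some $k\in\ker p$. For large $\tau$, \eqref{e:compare} gives $|k|_L\ge c2^{-d_L(z)}$. By \eqref{e:line}, for $s$ outside an interval of length $\kappa$,
$$|g_\tau h_sk|_L\ge2^{\tau/2}|\re k+s\im k|_L\ge\frac\kappa5\,2^{\tau/2}|k|_L.$$
On the other hand, $\|g_\tau h_s\tilde u\|_{z'}\le C2^{-d_L(z)}$. Using \eqref{e:compare} at $z'$, we obtain
$$2^{-d_L(z')}\ge(c2^{\tau/2}-C)\,2^{-d_L(z)}.$$
For large $\tau$ this gives the inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:escape}]
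For $y\in K_0\setminus\cN$, let $\psi(y)$ be the maximum of $0$ and the numbers $-\log\rho_L(y)$, over the sheets at $y$ with $d_L(y)\ge1$. By \eqref{e:compare}, $d-C\le\psi\le d+\tau$.

Let $y'$ be obtained from $y$ by Lemma \ref{l:step}. Suppose that a sheet $L$ at $y'$ has $-\log\rho_L(y')>3\tau+6$. Then $d_L(y')>2\tau+6$, so $L$ is a sheet at $y$ with $d_L(y)>\tau+4$, and the lemma applies to it. Fix $\tau$ so large that $\log(c2^{\tau/2})\ge\tau/(2+\epsilon/2)$. Then
\begin{equation}\label{e:descent}
\psi(y')\le\max\Big(\psi(y)-\frac\tau{2+\epsilon/2},\ 3\tau+6\Big).
\end{equation}

Let $y_0=g_{t_0}h_{s_0}z$, with $t_0=\lceil D(z)\rceil$, be given by Lemma \ref{l:exit}. Since $D\le\phi$, we have $(2+\epsilon/2)\psi(y_0)\le(2+\epsilon)\phi(z)+C$. Apply Lemma \ref{l:step} a total of $n=\lfloor(t-t_0)/\tau\rfloor$ times, with parameters $s_1,\dots,s_n$. We reach a point $y_n=g_{t_0+n\tau}h_\sigma z\in K_0$, where
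$$\sigma=s_0+2^{-t_0}\sum_{i=1}^n2^{-(i-1)\tau}s_i\in[0,3].$$
By \eqref{e:descent} and the hypothesis on $t$, we have $\psi(y_n)\le3\tau+6$. So $\phi(y_n)$ is bounded, and $\phi(g_th_\sigma z)\le\phi(y_n)+\tau$.
\end{proof}

\subsection{Step 6: every surface}

Now let $\cM=\overline{GM}$, and let $\cN$ be given by Proposition \ref{p:crowded}. The orbit $GM$ misses $\cN$. Let $K$ be the closure of $\{z\in\cM:\phi(z)\le C\}$, with $C$ from Proposition \ref{p:escape}. Fix $N$ large enough for Proposition \ref{p:crowded}, and such that $2^{\epsilon N/2}\ge\max(4,8C_\epsilon)$, with $C_\epsilon$ from \eqref{e:V}. From now on constants may depend on $M$, $U'$, $U$, $\epsilon$ and $N$.

Comparing Propositions \ref{p:crowded} and \ref{p:escape}, and using \eqref{e:near}, we obtain
\begin{equation}\label{e:key}
D(x_I)+(2+\epsilon)\phi(x_I)\ge t-C\qquad\text{for every crowded }I\text{ of level }t.
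\end{equation}
We first use this to count the intervals that meet $E$, weighted by the function $V$ of \eqref{e:V}. The use of such an inequality to bound covering numbers follows \cite{AAEKMU}.

\begin{proposition}\label{p:count}
The sums $Q_t=\sum_{I\in\cE_t}V(x_I)$ satisfy $Q_t\le C2^{(1/2+2\epsilon)t}$.
\end{proposition}

\begin{proof}
For $I\in\cE_t$, let $Q(I)$ be the sum of $V(x_{I'})$ over the $I'\in\cE_{t+N}$ inside $I$. There are three cases.

Suppose that $D(x_I)\ge N$, so that $V(x_I)\ge2^{N/2}$. By \eqref{e:V},
$$Q(I)\le4\cdot2^N\int_0^1V(g_Nh_sx_I)\,ds\le8C_\epsilon2^{(1/2+\epsilon)N}V(x_I)\le2^{(1/2+2\epsilon)N}V(x_I).$$

Suppose that $I$ is not crowded. Since $D(x_{I'})\le D(x_I)+N+2$,
$$Q(I)\le2^{\epsilon N}2^{(1+\epsilon)(N+2)/2}V(x_I)\le2^{(1/2+2\epsilon)N}V(x_I).$$

In the remaining case, $I$ is crowded and $D(x_I)<N$. Then $Q(I)\le C$. By \eqref{e:key}, $\phi(g_th_\xi x)\ge(1/2-\epsilon)t-C$ for all $\xi\in I$. By Corollary \ref{c:tail}, there are at most $C(t+1)^22^{(1/2+\epsilon)t}$ such intervals.

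Altogether,
$$Q_{t+N}\le2^{(1/2+2\epsilon)N}Q_t+C(t+1)^22^{(1/2+\epsilon)t}.$$
Iterating this inequality gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $V\ge1$, Proposition \ref{p:count} shows that $E$ has upper box dimension at most $1/2+2\epsilon$. Letting $\epsilon\to0$ gives the bound on packing dimension.

Put $q=1/3+3\epsilon<1/2$ and $R_t=(1/3-\epsilon)t$. Let $E'$ be the set of points of $E$ that lie in infinitely many crowded intervals. If $\xi\in E'$, then \eqref{e:key} and $D\le\phi$ give $\phi(g_th_\xi x)\ge R_t$ for infinitely many integers $t$.

Apply Proposition \ref{p:cover} to $x$, and write $e(I)=a-w(I)$ for $I$ of level $a$. For each such $t$, the point $\xi$ lies in $J_{R_t}(I)$ for some $I$ with
\begin{equation}\label{e:family}
I\in\cE_a,\qquad a\le t,\qquad e(I)\le t-R_t+9.
\end{equation}
The set $J_{R_t}(I)$ consists of at most $C$ intervals of length $2^{-e(I)-R_t}$. By \eqref{e:family},
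\begin{align*}
q\,(e(I)+R_t)&=\tfrac12e(I)+qR_t-(\tfrac12-q)\,e(I)\\
&\ge\tfrac12e(I)+\tfrac12R_t-(\tfrac12-q)\,t-C\\
&=\tfrac12e(I)+\tfrac52\epsilon t-C.
\end{align*}
Proposition \ref{p:count} gives
$$\sum_{I\in\cE_a}2^{-e(I)/2}\le C2^{-a/2}Q_a\le C2^{2\epsilon a}.$$
So the sum of the $q$-th powers of the lengths of all the intervals used at time $t$ is at most
$$C2^{-5\epsilon t/2}\sum_{a\le t}2^{2\epsilon a}\le C2^{-\epsilon t/2}.$$
This is summable in $t$, so $E'$ has $q$-dimensional Hausdorff measure zero. By Lemma \ref{l:tree}, $E\setminus E'$ has Hausdorff dimension at most $\epsilon$. Hence $E$ has Hausdorff dimension at most $1/3+3\epsilon$. Let $\epsilon\to0$.
\end{proof}

\begin{remark}
The proof shows what stands between Theorem \ref{t:main} and dimension zero. Among the $\xi$ with $\phi(g_th_\xi x)=o(t)$ for every finite union $\cN$ of proper affine invariant submanifolds of $\cM$, those with a non-dense horocycle orbit form a set of Hausdorff dimension zero. Only geodesics with excursions of linear size, into the cusp or towards a smaller orbit closure, can contribute positive dimension.
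\end{remark}

\section{A sharper characterization of lattice surfaces}

Chaika and Lindsey characterize lattice surfaces by a condition on a set of angles of positive Lebesgue measure. Theorem \ref{t:main} allows a much smaller set.

\begin{corollary}
Let $\Theta$ be the set of angles $\theta$ such that every $H$-minimal subset of $\overline{Hr_\theta M}$ is a periodic $H$-orbit. Then $M$ is a lattice surface if and only if $\Theta$ has Hausdorff dimension greater than $1/3$.
\end{corollary}

\begin{proof}
If $M$ is a lattice surface, then $\Theta=S^1$ by \cite[Theorem 2]{CL}. Conversely, suppose that $\Theta$ has dimension greater than $1/3$. By Theorem \ref{t:main}, it contains an angle $\theta$ with $\overline{Hr_\theta M}=\overline{GM}$. So every $H$-minimal subset of $\overline{GM}$ is a periodic orbit. By \cite[Theorem 2]{CL}, this implies that $M$ is a lattice surface.
\end{proof}

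\end{document}
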